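\documentclass{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Toric Codimension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Dickenstein bounded the codimension, in the critical degree,
of an ideal generated by $n+1$ forms with no common zero on a complete
toric variety of dimension $n$, and gave a criterion for the upper
bound to be attained.  We prove their theorem, with a stronger lower
bound, without using spectral sequences, Serre duality or any quoted
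vanishing theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complete toric variety over $\C$ of dimension $n\ge1$,
given by a fan in $N_\R$, and let $M$ be the lattice dual to $N$.  The
primitive ray generators $n_1,\dots,n_r$ determine invariant prime
divisors $D_1,\dots,D_r$, and $K=-\sum_j D_j$ is a canonical divisor.
We write $-\beta_0$ for its class.  The homogeneous coordinate ring
$S=\C[x_1,\dots,x_r]$ has graded pieces
$S_\alpha=H^0(X,\cO_X(\alpha))$, where $\alpha\in A_{n-1}(X)$.

Take globally generated classes
$\alpha_0,\dots,\alpha_n\in\mathrm{Pic}(X)$ and forms
$f_i\in S_{\alpha_i}$ with no common zero on $X$, and put
\[
I=\langle f_0,\dots,f_n\rangle,\qquad
\rho=\alpha_0+\dots+\alpha_n-\beta_0 .
\]
The class $\rho$ is the \emph{critical degree}.  When the polytopes of
the $\alpha_i$ form an essential family, the main theorem of Cox and
Dickenstein \cite[Thm.~2.2]{CD} bounds $\dim (S/I)_\rho$ from both
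sides by counts of lattice points, and often determines it.  Our
purpose is to give a simpler proof of the whole of this theorem.

In Section~\ref{adjointsec} we compute the cohomology of $\cO_X(D+K)$
for a globally generated Cartier divisor $D$.  In \cite{CD} this comes
from the Batyrev--Borisov vanishing theorem \cite{BB} and Serre
duality on the possibly singular variety $X$.  We read it off the
\v{C}ech complex, where the contribution of each character is governed
by one convex cone.

In Section~\ref{boundsec} we prove the theorem.  As in \cite{CD}, we
start from the Koszul complex of the $f_i$, twisted by $\rho$.  Its
summands are indexed by the subsets $J\subset\{0,\dots,n\}$.  Cox and
Dickenstein group the summands by $|J|$.  This gives a spectral
sequence, and to see which subsets interact they must follow \v{C}ech
representatives through the differentials of every order.  We delete
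the summands one at a time instead, and each deletion is described by
the same long exact sequence.  Any order that puts subsets before
supersets is allowed, so the subsets that matter can be deleted first.
The result is a single estimate, \eqref{estimate}, which contains the
upper bound, the lower bound and the criterion for equality.  Beyond
basic toric geometry and \v{C}ech cohomology, we use only the
Nullstellensatz and the nerve theorem.

Before \cite{CD}, the codimension was known to be one for equal ample
degrees \cite{Cox}, for multiples of one ample class \cite{CaD}, and
for arbitrary ample degrees on a simplicial variety \cite{CCD}.  The
later result \cite[Thm.~6.3]{BGHM} concerns simplicial varieties and
has a full-dimensionality hypothesis.  An algorithmic approach to
codimension theorems was the subject of the talk \cite{DDS}; we have
not been able to compare its arguments with ours.  The proof in
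\cite{CD} is the only earlier proof of the full theorem that we know.

Several of our ingredients are borrowed.  Computing toric cohomology
topologically, one character at a time, goes back to Demazure; see
\cite[\S9.1]{CLS}, and \cite{AP,Br} for variants.  Our double complex
is the one behind the spectral sequence of \cite{CD} and behind
Weyman's resultant complex (see \cite{GZ}), and the fact that its
differential can only enlarge $J$ is already used in \cite{CD}.  The
dimension count is modeled on the usual derivation of the Morse
inequalities \cite[\S5]{Mil}.

The space $(S/I)_\rho$ is of interest as the domain of the toric
residue \cite{CCD,Cox,KS}, and its dimension enters recent work on the
converse of the toric Euler--Jacobi theorem \cite{DD}.  We end with an
example in which this dimension depends on the $f_i$ and not only on
their degrees.

\section{The Cohomology of Adjoint Divisors}
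\label{adjointsec}

Let $D=\sum_j a_jD_j$ be a globally generated Cartier divisor, with
polytope
\[
\Delta_D=\{u\in M_\R \mid \langle u,n_j\rangle\ge -a_j
\text{ for all } j\}.
\]
Global generation means that for each cone $\sigma$ of the fan there
is a lattice point $m_\sigma\in\Delta_D$ with
$\langle m_\sigma,n_j\rangle=-a_j$ for all $n_j\in\sigma$
\cite[Thm.~6.1.7]{CLS}.  Hence
\begin{equation}
\label{support}
\min_{u\in\Delta_D}\langle u,v\rangle=\langle m_\sigma,v\rangle
\quad\text{for } v\in\sigma .
\end{equation}
The right side is additive in $D$, so sums of such divisors correspond
to Minkowski sums of polytopes.  We write $l^*(\Delta)$ for the number
of points of $M$ in the relative interior of a polytope $\Delta$.  In
particular, $l^*(\{0\})=1$.

We use the nerve theorem in the following form \cite[Thm.~10.6]{Bj}.
Suppose that a compact polyhedron is the union of subpolyhedra
$Z_1,\dots,Z_p$, all of whose intersections are empty or contractible.
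Then it is homotopy equivalent to the \emph{nerve}, the simplicial
complex whose faces are the sets $A\subset\{1,\dots,p\}$ with
$\bigcap_{i\in A}Z_i\ne\emptyset$.

The next formula appears in \cite[Cor.~1.3]{CD}.  Here is a direct
proof.

\begin{proposition}
\label{adjoint}
The space $H^q(X,\cO_X(D+K))$ has dimension $l^*(\Delta_D)$ for
$q=n-\dim\Delta_D$, and is zero for all other $q$.
\end{proposition}

\begin{proof}
For a convex polyhedral cone $Q\subset N_\R$, let $\overline Q$ be its
intersection with the boundary of a fixed cube centered at $0$.  If
$Q$ is a linear subspace, then $\overline Q$ is a sphere of dimension
$\dim Q-1$, the empty set being the sphere of dimension $-1$.
Otherwise $\overline Q$ is contractible: choose $v\in Q$ with
$-v\notin Q$, move each point to $v$ along a segment, and project
radially.

The \v{C}ech complex of $\cO_X(D+K)$ for the affine cover
$U_{\sigma_1},\dots,U_{\sigma_p}$ given by the maximal cones is graded
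by $M$.  Fix $m\in M$ and consider the convex cone
\[
P=\{v\in N_\R\mid \langle u-m,v\rangle\ge0
\text{ for all } u\in\Delta_D\}.
\]
By \eqref{support}, we have
$P\cap\sigma=\{v\in\sigma\mid\langle m-m_\sigma,v\rangle\le0\}$ for
each cone $\sigma$ of the fan.  Therefore
\begin{align*}
\chi^m\in H^0(U_\sigma,\cO_X(D+K))
&\iff \langle m-m_\sigma,n_j\rangle>0\text{ for all }n_j\in\sigma\\
&\iff \overline{P\cap\sigma}=\emptyset .
\end{align*}
So the degree $m$ part of the \v{C}ech complex is the cochain complex
of the full simplex on $\{1,\dots,p\}$ relative to the nerve $\cN$ of
the sets $\overline{P\cap\sigma_i}$.  These sets cover $\overline P$
because the fan is complete.  Their intersections are empty or
contractible because no $\sigma_i$ contains a line.  Thus
\[
H^q(X,\cO_X(D+K))_m\simeq\widetilde H^{q-1}(\cN,\C)
\simeq\widetilde H^{q-1}(\overline P,\C).
\]
This is $\C$ if $P$ is a subspace of dimension $q$, and is zero
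otherwise.  Finally, $P$ is dual to the cone generated by
$\Delta_D-m$.  It is therefore a subspace exactly when $m$ is in the
relative interior of $\Delta_D$, and then $\dim P=n-\dim\Delta_D$.
\end{proof}

\section{Bounds in the Critical Degree}
\label{boundsec}

Represent each $\alpha_i$ by an invariant divisor, with polytope
$\Delta_i$.  For a subset $J\subset\{0,\dots,n\}$, the class
$\alpha_J=\sum_{i\in J}\alpha_i$ then has polytope
$\Delta_J=\sum_{i\in J}\Delta_i$, where $\Delta_\emptyset=\{0\}$.

\begin{definition}
The family $\Delta_0,\dots,\Delta_n$ is {\bfseries essential} if
$\dim\Delta_J\ge|J|$ whenever $|J|\le n$.
\end{definition}

Let $\Lambda$ be the collection of all $J\subset\{0,\dots,n\}$ with
$|J|<n$, including the empty set.  For $\Gamma\subset\Lambda$ and
$k=0,1$, put
\[
b_k(\Gamma)=\sum_{J\in\Gamma,\ \dim\Delta_J=|J|+k} l^*(\Delta_J).
\]
Parts (1) and (2) of the following statement are the theorem of Cox
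and Dickenstein.

\begin{theorem}
\label{main}
Let $X$ be a complete toric variety of dimension $n$, and let
$\alpha_0,\dots,\alpha_n\in\mathrm{Pic}(X)$ be globally generated
classes whose polytopes form an essential family.  Let
$f_i\in S_{\alpha_i}$, $0\le i\le n$, have no common zero on $X$.
Then
\begin{equation}
\label{estimate}
b_0(\Gamma)-b_1(\Gamma)\le\dim(S/I)_\rho\le b_0(\Lambda)
\end{equation}
for every $\Gamma\subset\Lambda$ that is closed under taking subsets.
In particular:
\begin{enumerate}
\item We have
\[
1+\sum_{\dim\Delta_\ell=1}l^*(\Delta_\ell)\le\dim(S/I)_\rho\le
1+\sum_{k=1}^{n-1}\ \sum_{\dim\Delta_J=|J|=k}l^*(\Delta_J),
\]
where the sum on the left is omitted if $n=1$
{\rm(}see Remark~\ref{curve}{\rm)}.
\item The upper bound is attained if each $J$ with $1\le|J|\le n-2$
has at least one of these properties:
\begin{enumerate}
\item $\dim\Delta_J\ne|J|+1$;
\item $l^*(\Delta_J)=0$;
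\item $\dim\Delta_{J'}>|J'|$ for all $J'\supsetneq J$ with $|J'|<n$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(C_J,\delta)$ be the alternating \v{C}ech complex of
$\cO_X(\alpha_J-\beta_0)$ for the cover used above, graded so that
$q$-cochains have degree $q+|J|-n$.  Writing $h^k$ for $\dim H^k$, we
get from Proposition~\ref{adjoint} that
\begin{equation}
\label{summand}
h^k(C_J)=
\begin{cases}
l^*(\Delta_J) & \text{if } k=|J|-\dim\Delta_J,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Let $\{e_J\}$ be the standard basis of the exterior algebra on
$e_0,\dots,e_n$, and form the complex
\[
T=\bigoplus_{J\subset\{0,\dots,n\}}C_J\,e_J,\qquad
d(c\,e_J)=(-1)^{|J|}\delta(c)\,e_J+\sum_i f_ic\;e_i\wedge e_J .
\]
This complex is exact.  Indeed, after trivializing the
$\cO_X(\alpha_i)$ over an affine open set $U_\sigma$, the
Nullstellensatz gives regular functions $g_i$ with $\sum_i g_if_i=1$.
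Contraction with $(g_0,\dots,g_n)$ is then a contracting homotopy for
the Koszul part of $d$ over $U_\sigma$.  So $T$ is the total complex
of a bounded double complex with exact rows.

Now list $\Lambda$ as $J_1,\dots,J_s$, taking first the members of
$\Gamma$ by increasing size, and then the others by increasing size.
Since $\Gamma$ is closed under subsets, every set precedes its proper
supersets.  Deleting the summands indexed by $J_1,\dots,J_t$ therefore
leaves a subcomplex $T_t$ of $T_0=T$, and
$T_{t-1}/T_t\simeq C_{J_t}$.

The last complex $T_s$ consists of the summands with $|J|\ge n$, and
for these $\dim\Delta_J=n$.  Its subcomplex $C_{\{0,\dots,n\}}$ has
cohomology $S_\rho$, concentrated in degree $1$.  The quotient has
cohomology $\bigoplus_i S_{\rho-\alpha_i}$, concentrated in degree
$0$.  The connecting map multiplies the $i$th summand by $\pm f_i$, so
\begin{equation}
\label{last}
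H^1(T_s)\simeq(S/I)_\rho .
\end{equation}

To pass from $T_0$ to $T_s$, note that $H^1(C_{J_t})=0$ by
\eqref{summand}, because the family is essential.  Thus the $t$th
deletion gives an exact sequence
\begin{multline*}
H^{-1}(C_{J_t})\to H^0(T_t)\to H^0(T_{t-1})
\xrightarrow{\ \varphi_t\ }H^0(C_{J_t})\\
\to H^1(T_t)\to H^1(T_{t-1})\to0 .
\end{multline*}
By induction on $t$ its terms are finite-dimensional, and
\begin{align}
h^1(T_t)-h^1(T_{t-1})&=h^0(C_{J_t})-\operatorname{rank}\varphi_t,
\label{hone}\\
h^0(T_t)-h^0(T_{t-1})&\le
h^{-1}(C_{J_t})-\operatorname{rank}\varphi_t.
\label{hzero}
\end{align}
Sum \eqref{hone} over all $t$, and sum \eqref{hzero} over
$t\le|\Gamma|$.  Since $T_0$ is exact, \eqref{summand} and
\eqref{last} give
\[
\dim(S/I)_\rho=\sum_{t=1}^s
\bigl(h^0(C_{J_t})-\operatorname{rank}\varphi_t\bigr),
\qquad
\sum_{t\le|\Gamma|}\operatorname{rank}\varphi_t\le b_1(\Gamma).
\]
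The first sum is at most $b_0(\Lambda)$.  Its terms are nonnegative,
and those with $t\le|\Gamma|$ add up to at least
$b_0(\Gamma)-b_1(\Gamma)$.  This proves \eqref{estimate}.

The upper bound in (1) is $b_0(\Lambda)$, the term $1$ coming from
$J=\emptyset$.  For the lower bound, let $\Gamma$ consist of
$\emptyset$ and the singletons $\{\ell\}\in\Lambda$ with
$\dim\Delta_\ell=1$.  Then $b_1(\Gamma)=0$, and $b_0(\Gamma)$ is the
stated bound.

For (2), let $\Gamma$ consist of all subsets of those $J'\in\Lambda$
for which $\dim\Delta_{J'}=|J'|$.  Then $b_0(\Gamma)=b_0(\Lambda)$.
Any $J\in\Gamma$ with $\dim\Delta_J=|J|+1$ is a nonempty proper subset
of such a $J'$.  Hence $1\le|J|\le n-2$, and $J$ violates both (a) and
(c), so that $l^*(\Delta_J)=0$.  Thus $b_1(\Gamma)=0$, and the two
bounds in \eqref{estimate} coincide.
\end{proof}

\begin{remark}
\label{curve}
The proviso for $n=1$ is not printed in \cite{CD}, but it is needed.
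For $x_1^2,x_2^2$ on $\mathbb{P}^1$ the codimension is $1$, while the
unmodified lower bound would be $3$.
\end{remark}

We recover the two special cases recorded in \cite[Cor.~2.5]{CD}.

\begin{corollary}
In the situation of Theorem~\ref{main}, the space $(S/I)_\rho$ has
dimension $1$ if every $\Delta_i$ is $n$-dimensional.  It has
dimension $1+\sum_{\dim\Delta_\ell=1}l^*(\Delta_\ell)$ if $n=2$.
\end{corollary}

\begin{proof}
In both cases the two bounds in part (1) agree.
\end{proof}

In general the polytopes do not determine the codimension.  The
following example shows this, and also shows that \eqref{estimate} is
stronger than part (1).

\begin{example}
Let $Y$ be the toric surface, with torus coordinates $z,w$, whose
polygon is the sum of the Newton segments $E$, $\Delta_0$, $\Delta_4$
of $z-1$, $w-1$, $zw-1$ respectively.  Let $X=\mathbb{P}^2\times Y$,
and let $R=\C[x_1,x_2,x_3]$ be the coordinate ring of $\mathbb{P}^2$.
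With $\Theta$ the standard triangle, put
$\Delta_1=\Delta_2=\Theta\times E$ and $\Delta_3=(3\Theta)\times E$.
The family $\Delta_0,\dots,\Delta_4$ is essential.  For
$\varepsilon\in\{0,1\}$, regard
\[
f_0=w-1,\quad f_1=x_1,\quad f_2=z^\varepsilon x_2,\quad
f_3=x_3^3,\quad f_4=zw-1
\]
as sections of the corresponding line bundles.  They have no common
zero on $X$, because $f_0=f_4=0$ forces $z=w=1$.

Listing interior lattice points identifies $S_\rho$ with
$R_2\otimes\C[z]_{\le2}$, and each of $S_{\rho-\alpha_1}$,
$S_{\rho-\alpha_2}$ with $R_1\otimes\C[z]_{\le1}$.  The other
$S_{\rho-\alpha_i}$ are zero.  The kernel of
$(g_1,g_2)\mapsto f_1g_1+f_2g_2$ consists of the pairs
$c(z)(f_2,-f_1)$ with $\deg c\le1-\varepsilon$.  Hence
\[
\dim(S/I)_\rho=18-12+(2-\varepsilon)=8-\varepsilon .
\]
The lower bound in part (1) is $1$.  If $\Gamma$ consists of all
subsets of $\{1,2,3\}$, then \eqref{estimate} gives $13-6=7$, which is
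attained for $\varepsilon=1$.
\end{example}

Cox and Dickenstein close their paper by stating a formula for the
codimension in terms of the polytopes alone, for families with all
$\dim\Delta_i\in\{1,n-1,n\}$ \cite[Thm.~2.7]{CD}.  They assume that
certain subsystems have finitely many solutions, all in the torus, and
they suggest that this assumption can probably be removed.  The
polytopes above have dimensions $1$ and $3$, with $n=4$, so it cannot.

\begin{thebibliography}{99}

\bibitem{AP} K.~Altmann and D.~Ploog, \emph{Displaying the cohomology
of toric line bundles}, arXiv:1903.08009.

\bibitem{BB} V.~Batyrev and L.~Borisov, \emph{On Calabi--Yau complete
intersections in toric varieties}, in Higher-Dimensional Complex
Varieties (Trento, 1994), de Gruyter, Berlin, 1996, 39--65.

\bibitem{Bj} A.~Bj\"orner, \emph{Topological methods}, in Handbook of
Combinatorics, Elsevier, Amsterdam, 1995, 1819--1872.

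\bibitem{Br} N.~Broomhead, \emph{Cohomology of line bundles on a toric
variety and constructible sheaves on its polytope},
arXiv:math/0611469.

\bibitem{BGHM} U.~Bruzzo, R.~Gondim, R.~Holanda and W.~D.~Montoya,
\emph{Cox-Gorenstein algebras}, arXiv:2407.17811.

\bibitem{CCD} E.~Cattani, D.~Cox and A.~Dickenstein, \emph{Residues in
toric varieties}, Compositio Math. \textbf{108} (1997), 35--76.

\bibitem{CaD} E.~Cattani and A.~Dickenstein, \emph{A global view of
residues in the torus}, J. Pure Appl. Algebra \textbf{117/118} (1997),
119--144.

\bibitem{Cox} D.~Cox, \emph{Toric residues}, Ark. Mat. \textbf{34}
(1996), 73--96.

\bibitem{CD} D.~Cox and A.~Dickenstein, \emph{Codimension theorems for
complete toric varieties}, Proc. Amer. Math. Soc. \textbf{133} (2005),
3153--3162.  Statement numbers refer to arXiv:math/0310108.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric
Varieties}, Grad. Stud. Math. \textbf{124}, Amer. Math. Soc.,
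Providence, RI, 2011.

\bibitem{DD} C.~D'Andrea and A.~Dickenstein, \emph{Toric Euler--Jacobi
vanishing theorem and zeros at infinity}, arXiv:2601.13977.

\bibitem{DDS} C.~D'Andrea, A.~Dickenstein and I.~Soprunov, \emph{An
algorithmic approach to codimension theorems for complete toric
varieties}, talk, Madison, WI, July 11, 2025,
\url{https://www.ub.edu/arcades/2025_07_11_SIAM_AG_residues.pdf}.

\bibitem{GZ} F.~Groh and M.~Zach, \emph{Computing $A$-resultants via
direct images}, arXiv:2602.14657.

\bibitem{KS} A.~Khetan and I.~Soprounov, \emph{Combinatorial
construction of toric residues}, arXiv:math/0406279.

\bibitem{Mil} J.~Milnor, \emph{Morse Theory}, Ann. of Math. Stud.
\textbf{51}, Princeton Univ. Press, Princeton, NJ, 1963.

\end{thebibliography}

\end{document}
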